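# A Short Proof of the Limited Feedback Throughput Bound for Interference Alignment with Heterogeneous Path Loss and Spatial Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao, Ruan and Lau bounded the throughput of interference alignment on correlated MIMO networks with quantized feedback, and deduced a feedback scaling law that preserves the degrees of freedom. Their derivation uses the quantization cell approximation and imports a distortion formula from high-resolution quantization theory. In this paper, we state the cell model precisely and prove the same bound, with the same coefficients, from first principles. The proof consists of an integral over a spherical cap, an integration by parts, and a scalar Jensen inequality. We also show that the bound can fail for every actual codebook of the nominal size, so some idealization is necessary. With one more bit per link, random codebooks satisfy it without any approximation.

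## I. Introduction

### A. Prior Works

Interference alignment (IA) needs channel knowledge at the transmitters, and quantizing this knowledge leaves residual interference. For i.i.d. broadcast channels, the resulting loss is analyzed with random codebooks in [2] and with cap-shaped quantization cells in [3]. For IA, feedback growing like the logarithm of the SNR is shown in [4], [5] to preserve the degrees of freedom (DoF).

Rao, Ruan and Lau [1] allow each cross link its own path loss and spatial correlations. They transform a base codebook by the correlation matrices, as in [6], and allocate bits across the links. Their main result is a throughput lower bound [1, Theorem 4], from which their scaling law [1, Corollary 1] follows. The derivation takes an inertial profile bound and a distortion integral from Zheng and Rao [7]. It then computes the Hessian of a log-determinant and averages over permutation matrices.

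Later works treat neighboring problems. Chen and Yuen [8] compute IA rates with unequal path loss, but for i.i.d. fading. Transformed random codebooks are studied for beamforming in [9] and for broadcast channels in [10], [11], where the feedback also scales with the rank of the correlation matrix. However, the distortion bounds in [10], [11] have other coefficients and do not give the bound of [1]. We know of no other proof of that bound.

### B. Remaining Challenges

A short and complete proof has to answer two questions.

- **How can the coefficient of [1] be obtained without the theory of [7]?** We integrate the leakage in one nulled direction over one cap, and obtain a simpler coefficient $\gamma$. An integration by parts shows that $\gamma$ is at most the coefficient of [1]. The inequality is strict whenever the channel direction is nonuniform on its support, and this gap absorbs the high-resolution error.
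- **How can several streams be handled without matrix convexity?** We add the signal eigenmodes one at a time. Each contributes a scalar factor to the determinant, so scalar convexity suffices.

The tools are classical. Freezing a density on a small cell goes back to Bennett and Zador (see [12]), and the cap model is that of [3]. Our determinant inequality expresses the familiar fact that joint decoding is no worse than separate decoding. It replaces the convexity lemma of [1], a form of which appears in [13] and is applied to IA in [14].

### C. Outline of the Paper

Section II gives the system model, and Section III bounds the residual interference. Section IV proves the throughput bound and the scaling law. Section V, which is not needed for those proofs, treats actual codebooks.

*Notations:* $\log$ has base 2, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $[x]^+=\max(x,0)$. A matrix is *scalar* if it is a multiple of $\mathbf I$.

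## II. System Model

### A. Topology of the MIMO Interference Network

There are $K$ transmitter (Tx) and receiver (Rx) pairs, with $N_t$ and $N_r$ antennas respectively. Each Tx sends $d$ streams of power $P/d$, and the noise has unit variance. The channel from Tx $i$ to Rx $j$ is $l_{ji}^{1/2}\mathbf H_{ji}$.

**Assumption 1 (Channel Statistics).** The channels are independent, and
$$\mathbf H_{ji}=(\mathbf\Phi^r_{ji})^{1/2}\mathbf H^w_{ji}(\mathbf\Phi^t_{ji})^{1/2},$$
where $\mathbf H_{ji}^w$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The matrices $\mathbf\Phi^r_{ji},\mathbf\Phi^t_{ji}$ are positive semidefinite, with traces $N_r,N_t$ and ranks $M^r_{ji},M^t_{ji}$. Direct links have $l_{jj}=1$ and identity correlation matrices.

Put $n_{ji}=M^r_{ji}M^t_{ji}-1$. A cross link is *active* if $l_{ji}>0$ and $n_{ji}\ge1$. An inactive link either carries no power or is a multiple of a known matrix, which IA cancels without feedback. Sums over cross links run over the active ones.

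### B. Limited Feedback Topology

Each cross channel is quantized separately to a unit-norm codeword $\hat{\mathbf H}_{ji}$. As in [1], IA is assumed feasible. The transceivers are measurable functions of the selected codewords, and they satisfy
$$\hat{\mathbf U}_j^H\hat{\mathbf U}_j=\hat{\mathbf V}_j^H\hat{\mathbf V}_j=\mathbf I_d,\qquad \hat{\mathbf U}_j^H\hat{\mathbf H}_{ji}\hat{\mathbf V}_i=\mathbf 0\quad(i\ne j).\tag{1}$$
Nothing else about the IA algorithm is used. The effective channel and the interference covariance at Rx $j$ are
$$\mathbf G_j=\hat{\mathbf U}_j^H\mathbf H_{jj}\hat{\mathbf V}_j,\qquad \mathbf Q_j=\frac Pd\sum_{i\ne j}l_{ji}(\hat{\mathbf U}_j^H\mathbf H_{ji}\hat{\mathbf V}_i)(\hat{\mathbf U}_j^H\mathbf H_{ji}\hat{\mathbf V}_i)^H .$$
The throughput is
$$R_{lim}=\sum_{j=1}^K\mathbb E\log\det\Big(\mathbf I+\frac Pd\mathbf G_j\mathbf G_j^H(\mathbf I+\mathbf Q_j)^{-1}\Big).$$

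## III. Limited Feedback with Spatial Codebooks

### A. Spatial Codebook and Cell Model

Fix an active link and drop its indices. The vector $\mathbf h=\mathrm{vec}(\mathbf H)$ has covariance $(\mathbf\Phi^t)^T\otimes\mathbf\Phi^r$. We work in the range of this matrix, which has dimension $t=n+1$. In an eigenbasis,
$$\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf T),\qquad \mathbf T=\mathrm{diag}(\tau_1,\dots,\tau_t)\succ0,\qquad \mathrm{Tr}\,\mathbf T=N:=N_rN_t .$$

Let $\mathbf v=\mathbf h/\|\mathbf h\|$ and $q(\mathbf v)=\mathbf v^H\mathbf T^{-1}\mathbf v$. Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb C^t$. In polar coordinates, $(\|\mathbf h\|^2,\mathbf v)$ has density $R^ne^{-Rq(\mathbf v)}/(n!\det\mathbf T)$ with respect to $dR\,d\sigma$. Hence the law $\mu$ of $\mathbf v$ satisfies
$$p(\mathbf v):=\frac{d\mu}{d\sigma}=\frac1{q(\mathbf v)^t\det\mathbf T},\qquad \mathbb E\{\|\mathbf h\|^2\mid\mathbf v\}=\frac t{q(\mathbf v)}.\tag{2}$$

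The spatial codebook of [1] maps each base codeword $\mathbf S$ to the normalization of $(\mathbf\Phi^r)^{1/2}\mathbf S(\mathbf\Phi^t)^{1/2}$. An isotropic base codeword therefore becomes a codeword with law $\mu$. The Rx selects the codeword $\mathbf w=\mathrm{vec}(\hat{\mathbf H})$ that minimizes
$$z(\mathbf v,\mathbf w)=1-|\mathbf v^H\mathbf w|^2 .$$
The *cap* with center $\mathbf c$ and radius $r$ is $\{z(\cdot,\mathbf c)\le r\}$. Write $C_\alpha(\mathbf c)$ for the cap with center $\mathbf c$ and $\mu$-mass $\alpha$.

**Assumption 2 (Cell Model).** With $B$ bits and $\alpha=2^{-B}$, the pair $(\mathbf v,\mathbf w)$ has one of the two laws
$$\alpha^{-1}\mathbf 1\{\mathbf v\in C_\alpha(\mathbf w)\}\,\mu(d\mathbf v)\mu(d\mathbf w),\qquad \alpha^{-1}\mathbf 1\{\mathbf w\in C_\alpha(\mathbf v)\}\,\mu(d\mathbf v)\mu(d\mathbf w).\tag{3}$$
Given $\mathbf v$, the norm $\|\mathbf h\|$ has its law under Assumption 1 and is independent of $\mathbf w$.

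**Remark 1 (Relation to the Hypotheses of [1]).** Assumption 2 formalizes the approximations made in [1]. There the base codebook follows the cell approximation of [3]. The transformed codewords have density $p$ [1, Appendix B], so each cell is assigned mass $2^{-B}$. The error is taken to be isotropic about the codeword [1, Appendix C]. A nearest-codeword cell is star-shaped about its codeword, so an isotropic cell is a cap. This gives the first law in (3).

The second law centers the cap at the channel, which keeps the marginal law of $\mathbf h$ exactly Gaussian. The two laws coincide for scalar $\mathbf T$, and our proof covers both at once.

### B. Residual Interference

Let $y_1,\dots,y_t$ be i.i.d. exponential variables of mean 1, and put $Y=\sum_k y_k$ and $S=\sum_k\tau_ky_k$. The distortion coefficient of [1] is
$$\beta=\frac{(\det\mathbf T)^{1/n}}t\,\mathbb E\Big\{\Big(\frac YS\Big)^{2+1/n}\sum_k\tau_k(N-\tau_k)y_k\Big\}.\tag{4}$$
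(It is written there with the chi-square variables $2y_k$ and a compensating factor $1/2$.) Our proof produces instead
$$\gamma=\int(q\det\mathbf T)^{1/n}\,d\mu .$$

Call a vector $\mathbf a$ *nulling* if $\|\mathbf a\|\le1$, $\mathbf a^H\mathbf w=0$, and $\mathbf a$ is a function of $\mathbf w$ and of data independent of the link.

**Lemma 1 (Leakage in One Direction).** Under Assumption 2, every nulling vector satisfies
$$\mathbb E|\mathbf a^H\mathbf h|^2\le\eta(\alpha)^3\,\gamma\,\alpha^{1/n}.$$
Here $\eta$ depends only on $\mathbf T$, and $\eta(\alpha)\to1$ as $\alpha\to0$. If $\mathbf T$ is scalar, then $\eta\equiv1$.

*Proof:* See Appendix A. ∎

**Lemma 2 (Comparison of Coefficients).** We have $\gamma\le\beta/n$, with equality only if $\mathbf T$ is scalar.

*Proof:* See Appendix B. ∎

By these lemmas, there is a threshold $B^0$, depending only on $\mathbf T$, such that every nulling vector satisfies
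$$\mathbb E|\mathbf a^H\mathbf h|^2\le\frac\beta n\,2^{-B/n}\qquad(B\ge B^0).\tag{5}$$
For scalar $\mathbf T$ we may take $B^0=0$. We say that the network has *high resolution* if $B_{ji}\ge B^0_{ji}$ on every active link. This is the hypothesis of sufficiently many bits in [1]. The thresholds do not depend on $P$ or on the IA algorithm.

**Theorem 1 (Average Residual Interference).** Under Assumptions 1 and 2, at high resolution, every fixed unit vector $\mathbf u\in\mathbb C^d$ satisfies
$$\mathbb E\{\mathbf u^H\mathbf Q_j\mathbf u\}\le\omega_j:=P\sum_{i\ne j}\frac{\beta_{ji}l_{ji}}{n_{ji}}\,2^{-B_{ji}/n_{ji}}.\tag{6}$$

*Proof:* Let $\hat{\mathbf v}_{im}$ be column $m$ of $\hat{\mathbf V}_i$. Let $\mathbf a_{im}$ be the orthogonal projection of $\mathrm{vec}(\hat{\mathbf U}_j\mathbf u\,\hat{\mathbf v}_{im}^H)$ onto the range of the covariance of link $ji$. By (1), $\mathbf a_{im}$ is nulling for that link. Moreover,
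$$\mathbf u^H\mathbf Q_j\mathbf u=\frac Pd\sum_{i\ne j}l_{ji}\sum_{m=1}^d|\mathbf a_{im}^H\mathbf h_{ji}|^2 .$$
Apply (5) to each term. ∎

### C. Bit Allocation

For a total of $B_{tot}$ bits, the allocation of [1] is
$$B^*_{ji}=n_{ji}\Big[b+\log\frac{\beta_{ji}l_{ji}}{n_{ji}^2}\Big]^+,\tag{7}$$
where $b$ is chosen so that $\sum B^*_{ji}=B_{tot}$. We will not need its optimality.

## IV. Performance Analysis

Let $f$ be the density of an unordered eigenvalue of $\mathbf G\mathbf G^H$, where $\mathbf G$ is $d\times d$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Put
$$\psi(P)=d\int_0^\infty\log\Big(1+\frac Pd\,x\Big)f(x)\,dx .$$
Given all the cross-link data, the transceivers are fixed matrices with orthonormal columns. Hence $\mathbf G_j$ has the law of $\mathbf G$ and is independent of $\mathbf Q_j$. In particular, the throughput with perfect channel knowledge is $R_{per}=K\psi(P)$, and $R_{lim}\le R_{per}$.

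**Lemma 3 (Rate under Random Interference).** Let $\mathbf A\succeq0$ be a fixed $d\times d$ matrix. Let $\mathbf Q\succeq0$ be random, with $\mathbb E\{\mathbf u^H\mathbf Q\mathbf u\}\le\omega$ for all unit vectors $\mathbf u$. Then
$$\mathbb E\log\det\big(\mathbf I+\mathbf A(\mathbf I+\mathbf Q)^{-1}\big)\ge\log\det\Big(\mathbf I+\frac{\mathbf A}{1+\omega}\Big).$$

*Proof:* See Appendix C. ∎

We now obtain the main result, which is [1, Theorem 4].

**Theorem 2 (Throughput Lower Bound).** Under Assumptions 1 and 2, for every $P>0$ and every allocation of high resolution,
$$R_{lim}\ge R_{low}:=\sum_{j=1}^Kd\int_0^\infty\log\Big(1+\omega_j+\frac Pd\,x\Big)f(x)\,dx-\sum_{j=1}^Kd\log(1+\omega_j),\tag{8}$$
with $\omega_j$ as in (6). This includes the allocation (7) at high resolution.

*Proof:* Condition on $\mathbf G_j$, which is independent of $\mathbf Q_j$. Apply Lemma 3 with $\mathbf A=\frac Pd\mathbf G_j\mathbf G_j^H$, using Theorem 1. Averaging over $\mathbf G_j$ gives $R_{lim}\ge\sum_j\psi\big(P/(1+\omega_j)\big)$, which is (8). ∎

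The scaling law [1, Corollary 1] follows.

**Corollary 1 (Feedback Scaling with SNR).** Under Assumptions 1 and 2, let
$$C_s=\sum_{i\ne j}\mathbf 1\{l_{ji}>0\}(M^r_{ji}M^t_{ji}-1).$$
Suppose that the allocation (7) is used and $B_{tot}\ge C_s\log P+C_b$ for some constant $C_b$. Then $R_{lim}=Kd\log P+\mathcal O(1)$ as $P\to\infty$. In particular, all $Kd$ DoF are preserved.

*Proof:* See Appendix D. ∎

## V. Results for Actual Codebooks

In this section we drop Assumption 2. A *random spatial codebook* is obtained by transforming $M$ independent isotropic base codewords. Such codebooks are drawn independently for each link, and expectations include this draw.

**Theorem 3 (Random Spatial Codebooks).** Under Assumption 1, let each active link use a random spatial codebook whose size $M_{ji}\ge2$ exceeds a threshold depending only on $\mathbf T_{ji}$. Then (6) and (8) hold with $2^{-B_{ji}}$ replaced by $2/(M_{ji}+1)$. No threshold is needed when $\mathbf T_{ji}$ is scalar. Consequently:

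1. At sufficiently high resolution, (8) holds as written if each active link uses at least $B_{ji}+1$ bits.
2. Corollary 1 holds with $\lfloor B^*_{ji}\rfloor$ bits per active link, hence within the original budget.

*Proof:* See Appendix E. ∎

By averaging, for each $P$ some fixed choice of codebooks achieves the same throughput bound. The next example shows that (8) cannot be asserted for actual codebooks of the nominal size.

**Proposition 1 (Necessity of an Idealization).** Let $K=N_t=2$ and $N_r=d=1$, with i.i.d. fading and unit path gains. Give the two cross links any fixed codebooks of size $M=2^B\ge3$. Then $R_{lim}<R_{low}$ for all sufficiently small $P>0$. For random codebooks in this network, the quantity $2/(M+1)$ in Theorem 3 cannot be decreased.

*Proof:* See Appendix F. ∎

## VI. Conclusions

Within the cell model on which it rests, the throughput bound of [1] follows from three short lemmas, for arbitrary ranks, path gains and numbers of streams. The same lemmas remove the cell approximation at a cost of one bit per link, and give the DoF scaling law for actual codebooks at no extra cost.

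## Appendix

### A. Proof of Lemma 1 (Leakage in One Direction)

Conditioning on the independent data, we may assume $\mathbf a=\mathbf a(\mathbf w)$.

Fix $\mathbf w$. Under $\sigma$, the variable $z=z(\mathbf v,\mathbf w)$ is $\mathrm{Beta}(n,1)$, so a cap of radius $r\le1$ has $\sigma$-measure $r^n$. Given $z$, the component of $\mathbf v$ in the $n$-dimensional space $\mathbf w^\perp$ is isotropic with squared norm $z$. Therefore, for every $\rho>0$,
$$t\int_{z\le\rho}|\mathbf a^H\mathbf v|^2\,\sigma(d\mathbf v)\le t\int_0^\rho\frac zn\,nz^{n-1}dz=\rho^{n+1}.\tag{9}$$

Let $\eta=\eta(\alpha)\ge1$ be the largest factor by which $p$ or $p/q$ varies within a cap of mass $\alpha$. Both functions are positive, continuous and invariant under a change of phase. Such a cap has radius at most $(\alpha/\min p)^{1/n}$. Uniform continuity thus gives $\eta\to1$ as $\alpha\to0$. For scalar $\mathbf T$, both functions are constant and $\eta=1$.

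Under either law in (3), $\mathbf v$ and $\mathbf w$ lie in a cap of mass $\alpha$ centered at one of them. Its radius $r$ satisfies $\alpha\ge r^np(\mathbf w)/\eta$. Hence
$$z(\mathbf v,\mathbf w)\le\rho(\mathbf w):=\Big(\frac{\eta\alpha}{p(\mathbf w)}\Big)^{1/n},\qquad \frac{p(\mathbf v)}{q(\mathbf v)}\le\eta\,\frac{p(\mathbf w)}{q(\mathbf w)}.$$
Now (2), (3) and (9) give
$$\begin{aligned}
\mathbb E|\mathbf a^H\mathbf h|^2&\le\frac\eta\alpha\int\frac{p(\mathbf w)}{q(\mathbf w)}\Big(t\int_{z\le\rho(\mathbf w)}|\mathbf a^H\mathbf v|^2\,\sigma(d\mathbf v)\Big)\mu(d\mathbf w)\\
&\le\frac\eta\alpha\int\frac pq\,\rho^{n+1}\,d\mu=\eta^{2+1/n}\alpha^{1/n}\int\frac{p^{-1/n}}q\,d\mu .
\end{aligned}$$
By (2), $p^{-1/n}/q=(q\det\mathbf T)^{1/n}$, so the last integral is $\gamma$. ∎

### B. Proof of Lemma 2 (Comparison of Coefficients)

Put
$$\varepsilon=\frac1n,\qquad m_1=\frac SY,\qquad m_2=\frac{\sum_k\tau_k^2y_k}S,\qquad F=m_1^{-1-\varepsilon}.$$
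The variables $m_1,m_2,F$ are bounded and depend only on $(y_k/Y)_k$. They are therefore independent of $Y$, which has mean $t$. Taking $y_k=|h_k|^2/\tau_k$ for the Gaussian vector $\mathbf h$ gives $q(\mathbf v)=1/m_1$. Thus
$$\gamma=(\det\mathbf T)^\varepsilon\,\mathbb E\{Fm_1\},\qquad \beta=(\det\mathbf T)^\varepsilon\,\mathbb E\{F(N-m_2)\}.$$

Integration by parts against $e^{-y_k}$ gives $\mathbb E\{\partial_k(y_kF)\}=\mathbb E\{y_kF\}$. The boundary terms vanish because $F$ is bounded. Also,
$$\partial_k(y_kF)=F\Big[1+(1+\varepsilon)\Big(\frac{y_k}Y-\frac{\tau_ky_k}S\Big)\Big].$$
Multiplying by $\tau_k$ and summing over $k$, we get
$$\mathbb E\{F[N+(1+\varepsilon)(m_1-m_2)]\}=\mathbb E\{FS\}=t\,\mathbb E\{Fm_1\}.$$
Since $t=n+1$, this rearranges to
$$\beta=n\gamma+\varepsilon(\det\mathbf T)^\varepsilon\,\mathbb E\{F(m_2-m_1)\}.$$
By Cauchy–Schwarz, $m_2\ge m_1$. The inequality is almost surely strict unless all the $\tau_k$ are equal. ∎

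### C. Proof of Lemma 3 (Rate under Random Interference)

Write $\mathbf A=\sum_ks_k\mathbf u_k\mathbf u_k^H$ with orthonormal $\mathbf u_k$. Set $\mathbf X_0=\mathbf I+\mathbf Q$ and $\mathbf X_k=\mathbf X_{k-1}+s_k\mathbf u_k\mathbf u_k^H$. The rank-one determinant formula and Cauchy–Schwarz give
$$\frac{\det\mathbf X_k}{\det\mathbf X_{k-1}}=1+s_k\mathbf u_k^H\mathbf X_{k-1}^{-1}\mathbf u_k\ge1+\frac{s_k}{\mathbf u_k^H\mathbf X_{k-1}\mathbf u_k}=1+\frac{s_k}{1+\mathbf u_k^H\mathbf Q\mathbf u_k}.$$
The product of the left sides is $\det(\mathbf I+\mathbf A(\mathbf I+\mathbf Q)^{-1})$. The function $x\mapsto\log(1+s_k/(1+x))$ is convex and nonincreasing on $[0,\infty)$. Take logarithms, sum over $k$, and apply Jensen's inequality to each term. ∎

### D. Proof of Corollary 1 (Feedback Scaling with SNR)

For $P\ge1$, the difference $\psi(P)-d\log P$ lies between $\mathbb E\log\det(\mathbf G\mathbf G^H/d)$ and $\mathbb E\log\det(\mathbf I+\mathbf G\mathbf G^H/d)$. Both are finite, the first because $\det(\mathbf G\mathbf G^H)$ is distributed as a product of Gamma variables. Hence $R_{per}=Kd\log P+\mathcal O(1)$. This settles the case with no active link.

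Otherwise, (7) gives $B_{tot}\le C_s[b+\mathcal O(1)]^+$, so $b\ge\log P-\mathcal O(1)$. Then $B^*_{ji}\ge n_{ji}\log P-\mathcal O(1)$ on every active link. For large $P$, the network therefore has high resolution and $\omega_j=\mathcal O(1)$. By (8),
$$R_{per}-d\sum_j\log(1+\omega_j)\le R_{lim}\le R_{per}.\qquad∎$$

### E. Proof of Theorem 3 (Random Spatial Codebooks)

Fix a link. For each codeword, consider the $\mu$-mass of the cap centered at $\mathbf v$ whose boundary passes through that codeword. Given $\mathbf h$, these $M$ masses are i.i.d. uniform on $[0,1]$. Let $A$ be the second smallest. Then $A$ is independent of $\mathbf h$, and
$$\mathbb EA=\frac2{M+1},\qquad \Pr\{A>\alpha_0\}\le M(1-\alpha_0)^{M-1}.$$

Given $\mathbf h$, the index of the nearest codeword and all the other codewords, the nearest one has law $\mu$ conditioned on $C_A(\mathbf v)$. So, given $A$, the link obeys Assumption 2 exactly, with the second law in (3) and $\alpha=A$.

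If $\mathbf T$ is scalar, Lemmas 1 and 2 and the concavity of $x^{1/n}$ give, for every nulling vector,
$$\mathbb E|\mathbf a^H\mathbf h|^2\le\frac\beta n\Big(\frac2{M+1}\Big)^{1/n}.\tag{10}$$

Otherwise, choose $c$ with $\gamma<c<\beta/n$. Choose $\alpha_0\in(0,1)$ such that $\eta(\alpha)^3\gamma\le c$ for all $\alpha\le\alpha_0$. When $A>\alpha_0$, bound the conditional leakage by $\mathbb E\|\mathbf h\|^2=N$. This gives
$$\mathbb E|\mathbf a^H\mathbf h|^2\le c\Big(\frac2{M+1}\Big)^{1/n}+NM(1-\alpha_0)^{M-1}.$$
The last term decays exponentially in $M$, so (10) holds for all large $M$.

The proofs of Theorems 1 and 2 now apply with (10) in place of (5). For claim 1, note that $2/(M+1)<2^{-B}$ when $M\ge2^{B+1}$. For claim 2, note that $2/(M+1)<4\cdot2^{-B}$ when $M=2^{\lfloor B\rfloor}$, so $\omega_j$ remains bounded in Appendix D. ∎

### F. Proof of Proposition 1 (Necessity of an Idealization)

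Here $n=\beta=1$. The interference at a receiver is $PX$, where $X=\|\mathbf h\|^2z(\mathbf v,\mathbf w)$, and $\mathbb EX=2\,\mathbb Ez$. The desired gain $g$ is exponential with mean 1 and independent of $X$. Taylor expansion at $P=0$ gives, for fixed $\delta\ge0$,
$$\mathbb E\ln\Big(1+\frac{Pg}{1+PX}\Big)-\mathbb E\ln\Big(1+\frac{Pg}{1+P\delta}\Big)=P^2(\delta-\mathbb EX)+\mathcal O(P^3).\tag{11}$$
The bound $R_{low}$ corresponds to $\delta=1/M$. It therefore suffices to show that $\mathbb Ez>1/(2M)$.

The union bound gives $\Pr\{z\le r\}\le\min(1,Mr)$. Suppose equality held at $r=1/M$. The lines in $\mathbb C^2$ form a 2-sphere, which would then be covered by $M$ closed discs with disjoint interiors, each smaller than a hemisphere. Two such discs share at most one point. But the boundary circle of each disc would have to lie in the union of the others, a contradiction.

The inequality is thus strict at $r=1/M$, and by continuity also nearby. Hence
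$$\mathbb Ez>\int_0^{1/M}(1-Mr)\,dr=\frac1{2M}.$$

For a random codebook, $z$ is the minimum of $M$ independent uniform variables, so $\mathbb EX=2/(M+1)$. By (11), no smaller $\delta$ gives a lower bound valid for all $P$. ∎
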